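# The second coefficient of the Frobenius splitting numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the normalized Frobenius splitting numbers of every $d$-dimensional local ring essentially of finite type over an $F$-finite field have the form $s(R)q^d+\beta q^{d-1}+O(q^{d-2})$. This answers a question of Polstra and Tucker for these rings, with no grading, $\mathbb Q$-Gorenstein or finite generation hypothesis. The main new ingredient is a linear bound for the generating degrees of symbolic powers of divisorial ideals in strongly $F$-regular algebras. We also obtain a second term after the $F$-splitting ratio for all $F$-finite Gorenstein $F$-pure local rings.

## 1. Introduction

Let $(R,\mathfrak m,\kappa)$ be an $F$-finite Noetherian local ring of characteristic $p$ and dimension $d$. Write $q=p^e$ and $p^\alpha=[\kappa:\kappa^p]$. Modules are finitely generated, and $\ell$ denotes length. Let $a_e(M)$ be the largest rank of a free summand of $F^e_*M$, and put
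$$\lambda_e(M)=a_e(M)/q^{\alpha}.$$
Then $\lambda_e(R)=\ell(R/I_e)$, where $I_e$ is the ideal of elements sent into $\mathfrak m$ by every $R$-linear map $F^e_*R\to R$.

### Previous results

Suppose that $R$ is $F$-pure. Aberbach and Enescu [AE1, Theorems 3.3 and 4.8] proved that $\mathcal P=\bigcap_e I_e$ is prime, that $R/\mathcal P$ is strongly $F$-regular, and that $\mathcal P=0$ exactly when $R$ is strongly $F$-regular. With $n=\dim R/\mathcal P$, they showed that $\lambda_e(R)=O(q^n)$, and that $r_F(R)=\lim\lambda_e(R)/q^n$ exists when $n\le 1$.

Tucker [Tu] proved that this limit always exists. Blickle, Schwede and Tucker [BST] proved that it is positive. The method of Polstra and Tucker [PT] gives
$$\lambda_e(R)=r_F(R)\,q^n+O(q^{n-1}).\tag{1.1}$$
To my knowledge this is the best general estimate. When $R$ is strongly $F$-regular, $n=d$ and $r_F(R)$ is the $F$-signature $s(R)=\lim\lambda_e(R)/q^d$.

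Hilbert–Kunz functions of normal domains have a second coefficient, by Huneke, McDermott and Monsky [HMM]. Polstra and Tucker asked whether the splitting numbers have one too [PT, Question 7.4].

The cases previously known come from applying [HMM] when $I_e=(I^{[q]}:u^q)$ for one $\mathfrak m$-primary ideal $I$ and one element $u$. Such a description holds for $\mathbb N$-graded rings, and for strongly $F$-regular rings that are $\mathbb Q$-Gorenstein on the punctured spectrum [AE2]. See also [CD]. It is not known in general, and it is closely tied to the problem of weak versus strong $F$-regularity. Our proof does not use it.

### New results

**Theorem A.** *Let $R$ be a local ring of dimension $d$, essentially of finite type over an $F$-finite field. There is a real number $\beta$ such that*
$$\lambda_e(R)=s(R)\,q^d+\beta\, q^{d-1}+O(q^{d-2}).$$
*If $R$ is strongly $F$-regular, there is a homomorphism $\tau:\operatorname{Cl}(R)\to\mathbb R$ such that every torsion-free module $M$ of rank $r$ satisfies*
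$$\lambda_e(M)=r\,s(R)\,q^d+\Big(\tau(\operatorname{cl}M)-\frac r2\,\tau(K_R)\Big)q^{d-1}+O(q^{d-2}).$$
*In particular, $\beta=-\tau(K_R)/2$ in this case.*

Here $\operatorname{cl}M$ is the determinant class of $M$ and $K_R$ is the canonical class. Over a domain, $\lambda_e(M)$ is unchanged on dividing $M$ by its torsion, so the second formula covers all modules.

The next theorem refines (1.1) for arbitrary splitting dimension $n$, with no finite type hypothesis. Let $C_e=\operatorname{Hom}_R(F^e_*R,R)$, regarded as an $R$-module by $(a\varphi)(b)=\varphi(ab)$.

**Theorem B.** *Let $R$ be an $F$-finite, $F$-pure local ring with $C_g\cong R$ for some $g\ge1$. Then*
$$\lambda_e(R)=r_F(R)\,q^n+\beta_e\,q^{n-1}+O(q^{n-2}),$$
*where $\beta_e$ depends only on $e$ modulo $g$.*

The hypothesis holds with $g=1$ if $R$ is Gorenstein. It holds for some $g$ if $R$ is normal and $\mathbb Q$-Gorenstein of index prime to $p$. Section 7 shows that for every $0<n<d$ there are $F$-pure rings with no constant coefficient of $q^{n-1}$.

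Theorem A rests on the following result.

**Theorem C.** *Let $A=k[t_1,\dots,t_w]$ be a strongly $F$-regular domain of dimension $d$, finitely generated over an $F$-finite field $k$. Let $D$ be an effective Weil divisor on $\operatorname{Spec}A$, and put $\mathfrak d_m=A(-mD)$ for $m\geq 1$.*

1. *There is a constant $C$ such that each $\mathfrak d_m$ is generated by polynomials of degree at most $Cm$ in the $t_i$.*
2. *Let $\mathfrak m$ be a maximal ideal and $J$ a proper ideal of height at least $2$. There is a constant $C'$ such that*
$$\ell\big(\mathfrak d_m/(J+\mathfrak m^N)\mathfrak d_m\big)\le C'(m+N)^{d-2}\qquad(m,N\ge1).$$

We do not assume that $\bigoplus_m\mathfrak d_m$ is Noetherian. Montaño [Mo] recently proved polynomial bounds for the numbers of generators of symbolic powers. Our application needs the length estimate in (2), with the exponent $d-2$.

**Scope.** I do not settle the Polstra–Tucker question for all $F$-finite rings. The finite type hypothesis is used only to prove the estimate (5.1) below.

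**Sources of ideas.** The self-improving degree inequality in Section 3 is modelled on an argument of Popa and Schnell [PS]. The contraction of degrees by $p^{-e}$-linear maps goes back to Anderson; see [Bl]. The use of the class group follows [HMM], and the appearance of $K_R/2$ follows Kurano [Kur].

## 2. Preliminaries

Constants in $O(\cdot)$ may depend on the rings, ideals and modules involved, but never on $e$. We write $M^*=\operatorname{Hom}(M,R)$, and we identify $F^e_*M$ with $M$ as a set. Put
$$I_e(M)=\{x\in M:\varphi(x)\in\mathfrak m\text{ for all }\varphi\in\operatorname{Hom}_R(F^e_*M,R)\}.$$
Then $\lambda_e(M)=\ell(M/I_e(M))$; see [AE1, §5]. The following facts are immediate from the definitions:

- $I_eM\subseteq I_e(M)$, and $\theta(I_e(M))\subseteq I_e$ for $\theta\in M^*$.
- $\lambda_e(F^i_*M)=p^{i\alpha}\lambda_{e+i}(M)$.
- $\mathfrak m^{[q]}\subseteq I_e$ and $I_e^{[p]}\subseteq I_{e+1}$.
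- $\varphi(I_{e+h})\subseteq I_e$ for $\varphi\in C_h$.

If $R$ is $F$-pure, the $I_e$ form a descending chain [AE1, §3], and every $\varphi\in C_h$ induces a map on $R/\mathcal P$.

**Lemma 2.1.** *For every ideal $J\subseteq R$,*
$$\ell\big((I_e:J)/I_e\big)\le\ell\big(C_e/(J+\mathfrak m^{[q]})C_e\big).$$

*Proof.* Let $W=C_e/\{\varphi:\varphi(R)\subseteq\mathfrak m\}$. This module is killed by $\mathfrak m^{[q]}$. Evaluation gives a perfect pairing of finite-dimensional $\kappa$-vector spaces
$$F^e_*(R/I_e)\times F^e_*W\longrightarrow\kappa.$$
The orthogonal complement of $JW$ is $(I_e:J)/I_e$. Hence this module has the same length as $W/JW$. ∎

**Lemma 2.2.** *Let $e$ run over the multiples of $g$, and let $u_e$ be real numbers.*

1. *If $u_{e+g}=p^{ga}u_e+O(q^{b})$ with $b<a$, then $u_e=cq^a+O(q^b)$ for some $c$.*
2. *If $u_{e+g}=p^{gn}u_e+\gamma q^{n-1}+O(q^{n-2})$, then for some $c$,*
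$$u_e=cq^n-\frac{\gamma}{p^{gn}-p^{g(n-1)}}\,q^{n-1}+O(q^{n-2}).$$

*Proof.* In (1), consecutive terms of $u_e/q^a$ differ by $O(q^{b-a})$, and we sum a geometric series. For (2), subtract the displayed second term from $u_e$ and apply (1). ∎

Let $S$ be an $F$-finite local domain of dimension $n$ with residue field $\kappa$. By Kunz's formula [Kun], $F^h_*S$ has rank $p^{h(n+\alpha)}$. Likewise, for a height one prime $\mathfrak q$ and a torsion module $T$,
$$\ell\big((F^h_*T)_{\mathfrak q}\big)=p^{h(n-1+\alpha)}\,\ell(T_{\mathfrak q}).\tag{2.1}$$

Suppose that $S$ is normal. A torsion-free module $L$ of rank $r$ has a class $\operatorname{cl}L$, given by $(\bigwedge^rL)^{**}$ and normalized by $\operatorname{cl}S(D)=[D]$. If $L_0\subseteq L$ have the same rank, then
$$\operatorname{cl}L-\operatorname{cl}L_0=\sum_{\operatorname{ht}\mathfrak q=1}\ell\big((L/L_0)_{\mathfrak q}\big)[\mathfrak q].$$
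If $L$ has rank one, choosing $S\subseteq L$ and applying (2.1) gives
$$\operatorname{cl}F^h_*L=\operatorname{cl}F^h_*S+p^{h(n-1+\alpha)}\operatorname{cl}L.\tag{2.2}$$
We also use the standard duality isomorphism $C_e(S)\cong S((1-q)K_S)$.

For completeness, here is the known argument for (1.1), following [PT].

*Proof of (1.1).* Put $S=R/\mathcal P$ and $\rho=p^{n+\alpha}$. Choose $b_1,\dots,b_\rho\in S$ forming a basis of the fraction field over its subfield of $p$th powers. Let $\varphi:F_*S\to S$ be induced by a Frobenius splitting of $R$. The maps
$$S^\rho\to F_*S,\quad (s_i)\mapsto\sum s_i^pb_i,\qquad\qquad F_*S\to S^\rho,\quad s\mapsto(\varphi(b_is))_i$$
have torsion cokernels. They induce maps in both directions between $(R/I_e)^\rho$ and $F_*(R/I_{e+1})$. Each induced cokernel is a quotient of $T/\mathfrak m^{[q]}T$ for a fixed torsion $S$-module $T$, so it has length $O(q^{n-1})$. Thus $\lambda_{e+1}(R)=p^n\lambda_e(R)+O(q^{n-1})$, and Lemma 2.2 applies. ∎

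## 3. Proof of Theorem C

For real $t\ge0$, let $A_t$ be the $k$-span of the monomials of degree at most $t$ in $t_1,\dots,t_w$. Let $P_1,\dots,P_l$ be the height one primes in the support of $D$.

### Part (1)

Choose $0\ne c\in\mathfrak d_1$. By strong $F$-regularity there are $g\ge1$ and an $A$-linear map $\varphi:F^g_*A\to A$ with $\varphi(c)=1$. Put $u=p^g$ and $\psi(a)=\varphi(ca)$. Then $\psi(1)=1$, and
$$\psi^j(a)=\varphi^j\big(c^{1+u+\dots+u^{j-1}}a\big).\tag{3.1}$$

We first recall how $\psi$ acts on degrees. Consider the finitely many elements $z=b\,t_1^{i_1}\cdots t_w^{i_w}$, where $b$ runs through a basis of $k$ over $k^u$ and $0\le i_1,\dots,i_w<u$. Every element of $A_t$ can be written as $\sum_z a_z^uz$ with $a_z\in A_{t/u}$. Choose $c_0$ such that all $\psi(z)$ lie in $A_{c_0}$. Then $\psi(A_t)\subseteq A_{t/u+c_0}$. Iterating gives
$$\psi^j(A_t)\subseteq A_{t/u^j+2c_0}.\tag{3.2}$$

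Fix $m$. Take the least $j\ge1$ with $u^{j-1}\ge m$, and put $Q=u^j$. Then $Q\le u^2m$. For $f\in\mathfrak d_m$, consider the ideal
$$\mathfrak t_f=\psi^j(f^{Q-1}A).$$
We claim that
$$f\in\mathfrak t_f\subseteq\mathfrak d_m.\tag{3.3}$$
The first assertion holds because $f=\psi^j(f^Q)$. For the second, note that
$$c^{1+u+\dots+u^{j-1}}f^{Q-1}\in\mathfrak d_m\,\mathfrak d_{m(Q-1)}\subseteq\mathfrak d_{mQ}.$$
By (3.1), $\mathfrak t_f\subseteq\varphi^j(\mathfrak d_{mQ})$. In each discrete valuation ring $A_{P_i}$, the ideal $\mathfrak d_{mQ}$ is generated by the $Q$th power of a generator of $\mathfrak d_m$. Hence $\varphi^j(\mathfrak d_{mQ})\subseteq\mathfrak d_m$, which proves (3.3).

Let $\Delta\geq 0$ be the least integer such that $\mathfrak d_m$ is generated by elements of $A_\Delta$. By (3.3),
$$\mathfrak d_m=\sum_{f\in\mathfrak d_m\cap A_\Delta}\mathfrak t_f.$$
The $A$-module $F^{gj}_*A$ is generated by $A_{wQ}$. So each summand $\mathfrak t_f$ is generated by elements of $\psi^j(A_{(Q-1)\Delta+wQ})$. By (3.2) and the minimality of $\Delta$,
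$$\Delta\le\Big(1-\frac1Q\Big)\Delta+w+2c_0.$$
Therefore $\Delta\le(w+2c_0)Q\le(w+2c_0)u^2m$. ∎

### Part (2)

The ideal $\mathfrak m$ contains a monic polynomial in each $t_i$. Division by the $N$th powers of these polynomials shows that $A=A_{c_1N}+\mathfrak m^N$ for a constant $c_1$. Together with part (1), this gives a positive integer $c_2$ such that
$$\mathfrak d_m=(\mathfrak d_m\cap A_t)+\mathfrak m^N\mathfrak d_m,\qquad\text{where } t=c_2(m+N).\tag{3.4}$$

We now homogenize. Let $B$ be the normalization of the standard graded domain $\bigoplus_{i\ge0}A_ih^i\subseteq A[h]$. It is finite over that domain and has dimension $d+1$. Since $A$ is normal, $B=\bigoplus_iV_ih^i$ with $A_i\subseteq V_i\subseteq A$. Moreover $V_0$ is a field and $B[1/h]=A[h^{\pm1}]$.

For an ideal $\mathfrak a\subseteq A$, put
$$\mathfrak a^\sharp=\mathfrak aA[h^{\pm1}]\cap B=\bigoplus_i(\mathfrak a\cap V_i)h^i.$$
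Contracting a primary decomposition shows that each associated prime of $B/\mathfrak a^\sharp$ is $P^\sharp$ for some $P\in\operatorname{Ass}(A/\mathfrak a)$. Also $\operatorname{ht}P^\sharp=\operatorname{ht}P$. In particular, $\operatorname{ht}J^\sharp\ge2$.

By homogeneous prime avoidance, choose a nonzero homogeneous $x\in J^\sharp$ outside all $P_i^\sharp$. Then choose a homogeneous $y\in J^\sharp$, of degree $b>0$, outside the minimal primes of $xB$. These choices do not depend on $m$ or $N$. As $B$ is normal, $y$ is a nonzerodivisor on $B/xB$.

Since $x$ is a nonzerodivisor on $B/\mathfrak d_m^\sharp$, the graded module
$$U=\mathfrak d_m^\sharp/x\mathfrak d_m^\sharp$$
embeds in $B/xB$. Hence $y$ is a nonzerodivisor on $U$, and
$$\sum_{i=0}^{2t}\dim_k(U/yU)_i=\sum_{2t-b<i\le2t}\dim_kU_i\le\sum_{2t-b<i\le2t}\dim_k(B/xB)_i\le c_3t^{d-1}.$$
The constant $c_3$ is independent of $m$ and $N$, because $B/xB$ is a fixed graded ring of dimension $d$.

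It follows that some $i$ with $t\le i\le2t$ satisfies $\dim_k(U/yU)_i\le c_3t^{d-2}$. Setting $h=1$ sends $x$ and $y$ into $J$, so it defines a $k$-linear map
$$(U/yU)_i\longrightarrow\mathfrak d_m/(J+\mathfrak m^N)\mathfrak d_m.$$
This map is surjective by (3.4). ∎

## 4. A homological lemma

Let $(S,\mathfrak n)$ be an $F$-finite normal local domain of dimension $n\ge1$. Let $e$ run over the positive multiples of a fixed integer $g$. Write $u_e\approx v_e$ if $u_e-v_e=O(q^{n-2})$.

Suppose we are given ideals $\mathfrak b_e\supseteq\mathfrak n^{[q]}$ such that
$$\ell\big((\mathfrak b_e:J)/\mathfrak b_e\big)\approx0\quad\text{for every proper ideal $J$ of height at least }2.\tag{$*$}$$
For a module $L$, put
$$\chi_e(L)=\ell(L/\mathfrak b_eL),\qquad \mathfrak b_e\langle L\rangle=\{x\in L:\theta(x)\in\mathfrak b_e\text{ for all }\theta\in L^*\}.$$

**Lemma 4.1.** *Under these hypotheses, the following hold.*

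1. *If two torsion modules $T,T'$ have isomorphic localizations at every height one prime, then $\chi_e(T)\approx\chi_e(T')$.*
2. *If $T$ is the torsion submodule of $L$, then $\chi_e(L)\approx\chi_e(T)+\chi_e(L/T)$.*
3. *There are functions $\delta_e:\operatorname{Cl}(S)\to\mathbb Z$ with $\delta_e(c+c')\approx\delta_e(c)+\delta_e(c')$, such that every torsion-free $L$ satisfies*
$$\chi_e(L)\approx(\operatorname{rank}L)\,\chi_e(S)+\delta_e(\operatorname{cl}L).$$
4. *If $L$ is torsion-free, then $\ell(\mathfrak b_e\langle L\rangle/\mathfrak b_eL)\approx0$.*

*Proof.* Put $N_e=S/\mathfrak b_e$ and $h_i(L)=\ell(\operatorname{Tor}_i^S(L,N_e))$, so that $h_0=\chi_e$. Call a module *small* if it vanishes at all primes of height at most one.

*Step 1: if $T$ is small, then $h_i(T)\approx0$ for every $i$.*

We may assume $T\ne0$. Since $S$ is normal, $\operatorname{Ann}T$ contains a regular sequence $x,y$. Put $\bar S=S/(x,y)$. The numbers $h_i(\bar S)$ are the lengths of the Koszul homology modules of $x,y$ on $N_e$.

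We have $h_0(\bar S)\approx0$, because $\dim\bar S=n-2$ and $\mathfrak n^{[q]}\subseteq\mathfrak b_e$. We have $h_2(\bar S)\approx0$ by $(*)$. The Koszul complex on a module of finite length has Euler characteristic zero, so $h_1(\bar S)\approx0$ too.

For any module $T$ killed by $(x,y)$, an exact sequence $0\to T_1\to\bar S^{\,a}\to T\to0$ gives $h_i(T)\le a\,h_i(\bar S)+h_{i-1}(T_1)$. Induction on $i$ completes Step 1.

Consequently, if a map $L\to L'$ has small kernel and cokernel, then $\chi_e(L)\approx\chi_e(L')$. In (1) such a map exists: invert the elements outside the finitely many height one primes in the support, choose an isomorphism, and clear denominators. This proves (1).

*Step 2: if $L$ is torsion-free of rank $r>0$ and $\operatorname{cl}L=0$, then $h_1(L)\approx0$ and $\chi_e(L)\approx r\chi_e(S)$.*

By Bourbaki's theorem [Bo, Ch. VII, §4.9], there is an exact sequence
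$$0\to S^{r-1}\to L\to\mathfrak a\to0$$
with $\mathfrak a$ a nonzero ideal. Its class is zero, so after replacing it by an isomorphic ideal we may assume that $S/\mathfrak a$ is small. By Step 1, $h_1(\mathfrak a)=h_2(S/\mathfrak a)\approx0$ and $\chi_e(\mathfrak a)\approx\chi_e(S)$. The long exact sequence of Tor gives both assertions.

*Step 3: conclusion.*

For each class $c$, choose a rank one reflexive module $L_c$ of that class. Put $\delta_e(c)=\chi_e(L_c)-\chi_e(S)$. If $L$ is torsion-free of rank $r$ and class $c$, Step 2 applied to $L\oplus L_{-c}$ gives
$$h_1(L)\approx0,\qquad\chi_e(L)-r\chi_e(S)\approx-\delta_e(-c).\tag{4.1}$$
The first relation proves (2). Taking $L=L_c$ in the second gives $-\delta_e(-c)\approx\delta_e(c)$, and hence the formula in (3). Applying that formula to $L_c\oplus L_{c'}$ gives additivity.

For (4), generators of $L^*$ give inclusions $L\subseteq L^{**}\subseteq S^a$. Here $L^{**}/L$ is small. The module $S^a/L^{**}$ is torsion-free, as one sees by dualizing a presentation of $L^*$. The module in (4) is the kernel of $L\otimes N_e\to N_e^a$. Its length is at most $h_1(L^{**}/L)+h_1(S^a/L^{**})$, which is $\approx0$ by Step 1 and (4.1). ∎

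## 5. Proof of Theorem A

If $R$ is not $F$-pure, then $\lambda_e(R)=0$ for $e\ge1$. If $R$ is $F$-pure but not strongly $F$-regular, then $n<d$ by [AE1, Theorem 4.8(v)]. In that case (1.1) gives the result, with $\beta=r_F(R)$ if $n=d-1$ and $\beta=0$ otherwise.

So let $R$ be strongly $F$-regular. If $d\le1$, then $R$ is regular, torsion-free modules are free, and $\lambda_e(R)=q^d$. We therefore assume $d\ge2$.

**Step 1: the ideals $I_e$ satisfy $(*)$.**

Enlarge the ground field inside $R$ by adjoining lifts of a transcendence basis of $\kappa$. The new field $k$ is still $F$-finite, and $R$ is the localization of a finitely generated $k$-domain $A$ at a maximal ideal. Strong $F$-regularity is a local property with open locus [HH, §3]. After inverting one element, we may thus assume that $A$ is strongly $F$-regular.

Choose an effective canonical divisor on $\operatorname{Spec}R$, and let $D$ be its closure in $\operatorname{Spec}A$. Then
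$$C_e\cong R((1-q)K_R)\cong\mathfrak d_{q-1}R.$$
Let $J\subset R$ have height at least $2$. Then $J\cap A$ also has height at least $2$. If $\mathfrak m$ has $v$ generators, then $\mathfrak m^{vq}\subseteq\mathfrak m^{[q]}$. Lemma 2.1 and Theorem C(2) now give
$$\ell\big((I_e:J)/I_e\big)\le\ell\big(C_e/(J+\mathfrak m^{vq})C_e\big)=O(q^{d-2}).\tag{5.1}$$

So Lemma 4.1 applies with $S=R$, $\mathfrak b_e=I_e$ and $g=1$. For torsion-free $M$ we have $I_eM\subseteq I_e(M)\subseteq I_e\langle M\rangle$. Parts (3) and (4) of that lemma yield
$$\lambda_e(M)\approx\chi_e(M)\approx(\operatorname{rank}M)\lambda_e(R)+\delta_e(\operatorname{cl}M).\tag{5.2}$$

**Step 2: construction of $\tau$.**

Let $L$ be a rank one reflexive module of class $c$. By (5.2), (2.2) and the additivity of $\delta_e$,
$$\begin{aligned}p^\alpha\delta_{e+1}(c)&\approx p^\alpha\big(\lambda_{e+1}(L)-\lambda_{e+1}(R)\big)\\&=\lambda_e(F_*L)-\lambda_e(F_*R)\\&\approx p^{d-1+\alpha}\,\delta_e(c).\end{aligned}$$
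By Lemma 2.2(1), $\delta_e(c)\approx\tau(c)q^{d-1}$ for a unique real number $\tau(c)$. The additivity of $\delta_e$ shows that $\tau$ is a homomorphism.

**Step 3: the expansion.**

The dual of $F_*R$ is $F_*C_1$, and $\operatorname{cl}C_1=(1-p)K_R$. So (2.2) gives
$$-\operatorname{cl}F_*R=\operatorname{cl}F_*R+p^{d-1+\alpha}(1-p)K_R.$$
Hence $\tau(\operatorname{cl}F_*R)=\frac12p^\alpha(p^d-p^{d-1})\tau(K_R)$. Apply (5.2) to $M=F_*R$, which has rank $p^{d+\alpha}$, and divide by $p^\alpha$:
$$\lambda_{e+1}(R)\approx p^d\lambda_e(R)+\tfrac12(p^d-p^{d-1})\,\tau(K_R)\,q^{d-1}.$$
By Lemma 2.2(2),
$$\lambda_e(R)=s(R)q^d-\tfrac12\tau(K_R)q^{d-1}+O(q^{d-2}).$$
Substituting this into (5.2) gives the formula for every torsion-free $M$. ∎

## 6. Proof of Theorem B

If $n=0$, then $I_e=\mathfrak m$ and $\lambda_e(R)=1$. Assume $n\ge1$, and put $S=R/\mathcal P$. This ring is strongly $F$-regular [AE1, Theorem 4.8(i)], hence normal. In this section $e$ and $h$ denote positive multiples of $g$.

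Let $\varphi$ be a basis of $C_g$, and write $\varphi_e=\varphi^{e/g}$. By adjunction, $\operatorname{Hom}_R(F^g_*M,R)\cong\operatorname{Hom}_R(M,C_g)$. So every map $F^g_*M\to R$ has the form $\varphi\circ\theta$ with $\theta\in M^*$. By induction, every map $F^e_*M\to R$ has the form $\varphi_e\circ\theta$. In particular, $C_e$ is generated by $\varphi_e$, and
$$I_e(M)=\{x\in M:\theta(x)\in I_e\text{ for all }\theta\in M^*\}.\tag{6.1}$$

Put $\mathfrak b_e=I_e/\mathcal P$, and denote the map induced on $S$ again by $\varphi_e$. Then $\mathfrak b_e=\{a:\varphi_e(aS)\subseteq\mathfrak n\}$. Consequently
$$a\in\mathfrak b_{e+h}\iff\varphi_h(aS)\subseteq\mathfrak b_e.\tag{6.2}$$
The ideals $\mathfrak b_e$ descend and have intersection zero. Since $C_e$ is cyclic, Lemma 2.1 gives
$$\ell\big((\mathfrak b_e:J)/\mathfrak b_e\big)\le\ell\big(S/(J+\mathfrak n^{[q]})\big)$$
for every ideal $J\subseteq S$. Thus $(*)$ holds, and we use the notation of Section 4.

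**Claim.** *For every $S$-module $L$ there are real numbers $a,b$ with $\chi_e(L)\approx aq^n+bq^{n-1}$.*

**Step 1: a recursion.**

Put $\Omega_h=C_h(S)$, a rank one reflexive $S$-module. For a rank one reflexive module $L$, put $L'=\operatorname{Hom}_S(L^*,\Omega_h)$. Embed $L$ in $L'$ by $x\mapsto(\theta\mapsto\theta(x)\varphi_h)$.

By adjunction, $F^h_*L'$ is the dual of the reflexive module $F^h_*(L^*)$. Under this identification, $x\in L$ becomes the functional $\theta\mapsto\varphi_h(\theta(x))$. So (6.2) gives
$$x\in\mathfrak b_{e+h}\langle L\rangle\iff x\in\mathfrak b_e\langle F^h_*L'\rangle.$$

Let $L_0\subseteq L$ be a submodule. It follows that applying $F^h_*$ to the image of $L_0$ in $L/\mathfrak b_{e+h}\langle L\rangle$ gives the image of $F^h_*L_0$ in $F^h_*L'/\mathfrak b_e\langle F^h_*L'\rangle$. Taking lengths and using Lemma 4.1(4), we obtain
$$p^{h\alpha}\big(\chi_{e+h}(L)-\chi_{e+h}(L/L_0)\big)\approx\chi_e(F^h_*L')-\chi_e\big(F^h_*(L'/L_0)\big).\tag{6.3}$$

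**Step 2: torsion modules.**

Let $\mathfrak a\ne0$ be an ideal of $S$. Apply (6.3) with $L=S$, first for $L_0=S$ and then for $L_0=\mathfrak a$. Subtracting gives
$$p^{h\alpha}\chi_{e+h}(S/\mathfrak a)\approx\chi_e\big(F^h_*(\Omega_h/\mathfrak a\varphi_h)\big)-\chi_e\big(F^h_*(\Omega_h/S\varphi_h)\big).$$

Fix $h$ so large that $\mathfrak a\not\subseteq\mathfrak b_h$. Then $\mathfrak a\varphi_h$ contains a surjective map. At a height one prime $\mathfrak q$, a surjective map cannot lie in $\mathfrak q^{p^h}(\Omega_h)_{\mathfrak q}$, since all maps in that submodule have image in $\mathfrak qS_{\mathfrak q}$. Hence $(\Omega_h/\mathfrak a\varphi_h)_{\mathfrak q}$ has length less than $p^h$.

Both pushforwards on the right therefore localize at $\mathfrak q$ to vector spaces over the residue field of $\mathfrak q$. By (2.1), their dimensions differ by $p^{h(n-1+\alpha)}\ell((S/\mathfrak a)_{\mathfrak q})$. Lemma 4.1(1) now gives
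$$\chi_{e+h}(S/\mathfrak a)\approx p^{h(n-1)}\sum_{\operatorname{ht}\mathfrak q=1}\ell\big((S/\mathfrak a)_{\mathfrak q}\big)\,\chi_e(S/\mathfrak q).\tag{6.4}$$

Take $\mathfrak a=\mathfrak q$, and compare (6.4) for $h$ and $h+g$. This shows that $\chi_{e+g}(S/\mathfrak q)\approx p^{g(n-1)}\chi_e(S/\mathfrak q)$. By Lemma 2.2(1), $\chi_e(S/\mathfrak q)\approx\sigma q^{n-1}$ for some $\sigma$. By (6.4), the same holds for every $S/\mathfrak a$.

Every torsion module $T$ has the same height one localizations as a direct sum of modules $S/\mathfrak q^i$. So Lemma 4.1(1) gives
$$\chi_e(T)\approx\sigma(T)\,q^{n-1}\quad\text{for some }\sigma(T)\in\mathbb R.\tag{6.5}$$

**Step 3: torsion-free modules.**

Take $h=g$ and $L_0=L$ in (6.3):
$$p^{g\alpha}\chi_{e+g}(L)\approx\chi_e(F^g_*L')-\chi_e\big(F^g_*(L'/L)\big).\tag{6.6}$$
At each height one prime, $L'/L$ is isomorphic to $\Omega_g/S\varphi_g$. So the last term is independent of $L$, up to $\approx$. Also $\operatorname{cl}L'=\operatorname{cl}L+\operatorname{cl}\Omega_g$.

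Subtract from (6.6) the case $L=S$. By (2.2) and Lemma 4.1(3),
$$\delta_{e+g}(c)\approx p^{g(n-1)}\delta_e(c),\qquad c=\operatorname{cl}L.$$
Thus $\delta_e(c)\approx\tau(c)q^{n-1}$ for some $\tau(c)\in\mathbb R$. The case $L=S$ of (6.6), together with (6.5), now reads
$$\chi_{e+g}(S)\approx p^{gn}\chi_e(S)+\gamma q^{n-1}$$
for a constant $\gamma$. Lemma 2.2(2) proves the claim for $S$. Parts (2) and (3) of Lemma 4.1, with (6.5), then prove it for every $L$.

**Step 4: conclusion.**

Let $M$ be an $R$-module, and let $\iota:M\to R^v$ be given by generators of $M^*$. By (6.1), $I_e(M)=\iota^{-1}(I_eR^v)$. Hence
$$\lambda_e(M)=v\,\chi_e(S)-\chi_e(S\otimes_R\operatorname{coker}\iota).$$
By the claim, $\lambda_e(M)$ has a two-term expansion along the multiples of $g$, with error $O(q^{n-2})$.

Apply this to $M=F^i_*R$ for $0\le i<g$, and use $\lambda_e(F^i_*R)=p^{i\alpha}\lambda_{e+i}(R)$. This gives a two-term expansion of the splitting numbers of $R$ on each residue class modulo $g$. By (1.1), each leading coefficient is $r_F(R)$. ∎

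## 7. Examples and sharpness

**The coefficient $\tau(K_R)$ can be nonzero.** Let $R$ be the local ring at the vertex of the cone over the Segre embedding of $\mathbb P^1\times\mathbb P^2$. In this known example (see [Si]), $\lambda_e(R)$ counts the monomials in $2+3$ variables that have equal degree in the two sets of variables and all exponents less than $q$. Thus
$$\lambda_e(R)=\binom{2q+2}{4}-5\binom{q+2}{4}=\frac{11q^4+6q^3+q^2+6q}{24}.$$
So $\beta=1/4$ and $\tau(K_R)=-1/2$.

**Proposition 7.1.** *For every $p$ and all $0<n<d$, there is an $F$-pure local domain $R$, essentially of finite type over $\mathbb F_p$, of dimension $d$ and splitting dimension $n$, such that*
$$\frac{\lambda_e(R)-r_F(R)q^n}{q^{n-1}}$$
*does not converge.*

*Proof.* Put $m=p+1$ and $T=\mathbb F_p[x,y_1,\dots,y_{d-n},z_1,\dots,z_{n-1}]$. Let
$$A=\mathbb F_p[x^m,z]+(y)T,$$
and let $R$ be its localization at the origin. The ring $A$ is finite over $\mathbb F_p[x^m,y,z]$, so it has dimension $d$.

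Sorting monomials by their exponents modulo $q$ decomposes $F^e_*A$ into rank one summands. These are indexed by the monomials $x^iy^bz^c$ with all exponents less than $q$.

If $b\ne0$, the summand is isomorphic to $T$. It is not free at the origin, since $1$ and $x$ are both minimal generators.

If $b=0$, the summand is isomorphic to $x^j\,\mathbb F_p[x^m,z]+(y)T$, where $0\le j<m$ and $m\mid i+qj$. For $j=0$ this is $A$. For $j>0$ it is not free, since $x^j$ and $y_1$ are both minimal generators.

So the free summands are those with $b=0$ and $m\mid i$. Therefore
$$\lambda_e(R)=\Big\lceil\frac q{p+1}\Big\rceil\,q^{n-1}.$$
Hence $R$ is $F$-pure, its splitting dimension is $n$, and $r_F(R)=1/(p+1)$. The quotient in the statement equals $p/(p+1)$ for even $e$ and $1/(p+1)$ for odd $e$. ∎

Combining this with Theorem A gives a complete answer for rings essentially of finite type over an $F$-finite field. The estimate (1.1) has a constant second coefficient for all such $F$-pure rings of dimension $d$ and splitting dimension $n$ if and only if $n=0$ or $n=d$. The case $n=d-1$ also shows that the error term in Theorem A cannot be replaced by $\gamma q^{d-2}+o(q^{d-2})$.

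## References

[AE1] I. M. Aberbach and F. Enescu, *The structure of F-pure rings*, Math. Z. 250 (2005), 791–806.

[AE2] I. M. Aberbach and F. Enescu, *When does the F-signature exist?*, Ann. Fac. Sci. Toulouse Math. (6) 15 (2006), 195–201.

[Bl] M. Blickle, *Test ideals via algebras of $p^{-e}$-linear maps*, J. Algebraic Geom. 22 (2013), 49–83.

[BST] M. Blickle, K. Schwede and K. Tucker, *F-signature of pairs and the asymptotic behavior of Frobenius splittings*, Adv. Math. 231 (2012), 3232–3258.

[Bo] N. Bourbaki, *Commutative Algebra, Chapters 1–7*, Springer, 1989.

[CD] A. Caminata and A. De Stefani, *F-signature function of quotient singularities*, arXiv:1804.01281.

[HH] M. Hochster and C. Huneke, *Tight closure and strong F-regularity*, Mém. Soc. Math. France 38 (1989), 119–133.

[HMM] C. Huneke, M. McDermott and P. Monsky, *Hilbert–Kunz functions for normal rings*, Math. Res. Lett. 11 (2004), 539–546.

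[Kun] E. Kunz, *On Noetherian rings of characteristic p*, Amer. J. Math. 98 (1976), 999–1013.

[Kur] K. Kurano, *The singular Riemann–Roch theorem and Hilbert–Kunz functions*, J. Algebra 304 (2006), 487–499.

[Mo] J. Montaño, *The symbolic and divisorial analytic spreads are finite*, arXiv:2608.31155.

[PS] M. Popa and C. Schnell, *On direct images of pluricanonical bundles*, Algebra Number Theory 8 (2014), 2273–2295.

[PT] T. Polstra and K. Tucker, *F-signature and Hilbert–Kunz multiplicity: a combined approach and comparison*, Algebra Number Theory 12 (2018), 61–97.

[Si] A. K. Singh, *The F-signature of an affine semigroup ring*, J. Pure Appl. Algebra 196 (2005), 313–321.

[Tu] K. Tucker, *F-signature exists*, Invent. Math. 190 (2012), 743–765.
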